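\documentclass[12pt]{amsart}
\usepackage{amssymb,a4wide,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\lad}{\mathfrak{l}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\Imm}{Imm}
\DeclareMathOperator{\RSK}{RSK}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\cro}{cr}

\begin{document}

\title[Shapes and subrepresentation lattices]{Shapes and subrepresentation lattices for induced representations of non-Archimedean $GL_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gurevich showed that the width of representations of $p$-adic general linear groups is subadditive under parabolic induction, and that a product of two ladder representations is multiplicity-free. We strengthen both theorems.

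We replace the width by a family of partitions, the local shapes. For any product of irreducible representations we show that the composition factors have a greatest local shape, and we compute it. This proves the triangularity conjecture of Gurevich and Lapid for RSK-standard modules.

We then determine all subrepresentations of an arbitrary product of two ladder representations. They correspond to the lower sets of an explicit order on non-crossing matchings. In particular, the socle and radical filtrations of such a product coincide.
\end{abstract}

\maketitle

\section{Introduction}

Fix a $p$-adic field $F$. Normalized parabolic induction attaches to irreducible smooth complex representations $\pi_1,\pi_2$ of general linear groups over $F$ a finite-length representation $\pi_1\times\pi_2$. One would like to know its composition factors and, beyond them, its subrepresentations. Both questions reduce to representations supported on a single supercuspidal line, which we fix throughout. The irreducible representations $L(\m)$ are then labelled by multisegments, that is, by finite multisets $\m$ of integer intervals \cite{Zel}.

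A multisegment $\sum_i[a_i,b_i]$ is a \emph{ladder} if $a_1<a_2<\cdots$ and $b_1<b_2<\cdots$. In \cite{Gur20}, Gurevich defined the \emph{width} $\omega(L(\m))$ as the least number of ladders with sum $\m$. He proved that each composition factor $\sigma$ of $\pi_1\times\pi_2$ satisfies
\begin{equation}\label{eq-width}
\omega(\sigma)\leq\omega(\pi_1)+\omega(\pi_2).
\end{equation}
He also proved that a product of two ladder representations is multiplicity-free, and conjectured a rule for its factors, which he established in \cite{Gur21}.

The width is the number of rows of the tableaux that the Robinson--Schensted--Knuth correspondence attaches to $\m$. Gurevich and Lapid \cite{GL} read these rows as ladders and multiplied them to form an \emph{RSK-standard module} containing $L(\m)$. They conjectured that these modules are unitriangular for the dominance order on pairs of tableaux, and checked this by computer for up to eight segments. Their expectation that the socle is irreducible was confirmed in \cite{Gur23}.

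Much less is known about subrepresentations, even for two ladders. The socle is irreducible and can be computed recursively \cite{LM16}. Direct descriptions of it, under additional hypotheses, appear in \cite{Gur21,GL,FR}. Tadi\'c \cite{Tad} treated certain products of two essentially Speh representations. In the parallel setting of snake modules, Brito and Moura \cite{BM} constructed a chain of submodules for a family of pairs.

\subsection*{Results}
Call a family of segments \emph{nested} if it is totally ordered by inclusion. Let $\omega_k(\m)$ be the largest number of segments of $\m$, counted with multiplicity, that can be distributed among $k$ nested families. The differences $\omega_k(\m)-\omega_{k-1}(\m)$ form a partition $\sh(\m)$, the \emph{shape} of $\m$. Its first part is the width.

For distinct integers $c,r$, let $\m^{c,r}$ consist of the segments of $\m$ which contain $c$ and do not contain $r$. The second condition is vacuous for large $|r|$. For $\pi=L(\m)$, put $\sh(\pi)=\sh(\m)$ and define the \emph{local shape} $\sh^{c,r}(\pi)=\sh(\m^{c,r})$.

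We add partitions part by part. We write $\alpha\trianglelefteq\beta$ if $\alpha_1+\cdots+\alpha_k\leq\beta_1+\cdots+\beta_k$ for all $k$, without requiring equal sizes.

\begin{theorem}\label{thm-shape}
Let $\pi_1,\ldots,\pi_t$ be irreducible representations and let $c\neq r$ be integers. Every composition factor $\sigma$ of $\pi_1\times\cdots\times\pi_t$ satisfies
\[
\sh^{c,r}(\sigma)\trianglelefteq\sh^{c,r}(\pi_1)+\cdots+\sh^{c,r}(\pi_t),
\]
and equality holds for at least one composition factor. Moreover, every composition factor satisfies $\sh(\sigma)\trianglelefteq\sh(\pi_1)+\cdots+\sh(\pi_t)$.
\end{theorem}

Inequality \eqref{eq-width} is the comparison of first parts in the last assertion. Unlike \eqref{eq-width}, the local bounds are attained in every product. As an application we obtain the following.

\begin{theorem}[see Theorem \ref{thm-rsk}]
The triangularity conjecture of Gurevich and Lapid holds for all multisegments.
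\end{theorem}

The closest earlier result that we know is due to Rhoades and Skandera \cite{RS11}. They proved that the bitableaux and the dual canonical basis of a generic matrix are related by a unitriangular matrix. When all segments share a point, our inequalities are also closely related to the compatibility of Kazhdan--Lusztig cells with dominance \cite{Geck}. Our proof instead extends the Jacquet module argument of \cite{Gur20}, with the Greene--Kleitman theorem in place of Dilworth's.

Now let $\pi_1,\pi_2$ be ladder representations. Draw a large circle centered at the origin. For each integer $a$ which begins a segment in exactly one of the two ladders, mark the point of the lower half circle with abscissa $a-\frac12$. For each $b$ which ends a segment in exactly one of them, mark the point of the upper half circle with abscissa $b+\frac12$. The marked begin points of $\pi_1$ and end points of $\pi_2$ are called \emph{sources}, and the other marked points \emph{sinks}.

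A \emph{diagram} is a perfect matching of the marked points by disjoint straight chords. It is \emph{compatible} if each chord joins a source to a sink. It is \emph{admissible} if, for each integer $c$, the number $\cro_c(D)$ of its chords meeting the vertical line of abscissa $c$ is at most the number of segments of the two ladders which contain $c$. Let $\mathcal{D}(\pi_1,\pi_2)$ be the set of compatible admissible diagrams. The composition factors of $\pi_1\times\pi_2$ are explicit representations $\sigma_D$, $D\in\mathcal{D}(\pi_1,\pi_2)$. This form of the rule of \cite{Gur21} is derived from \cite{RS05,RS06} in Section \ref{sect-diag}.

Orient the chords of a compatible diagram $D$ from source to sink. Its \emph{height} $h_D$ is an integer-valued locally constant function on the disc minus the chords, which is larger by one on the left of each chord than on its right. The jumps along the circle do not depend on $D$, and we normalize all heights to agree on the circle. Write
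\[
D\leq D'\quad\text{if}\quad h_D\leq h_{D'}\ \text{ wherever both are defined}.
\]
We call $D'$ a \emph{flip} of $D$ if $D<D'$ and they differ in exactly two chords. Finally, list the marked points counterclockwise, and let $\rk(D)$ be the number of chords whose source is listed before their sink.

\begin{theorem}\label{thm-lattice}
Let $\pi_1,\pi_2$ be any two ladder representations.
\begin{enumerate}
\item Taking composition factors is an isomorphism from the lattice of subrepresentations of $\pi_1\times\pi_2$ onto the lattice of lower sets of $(\mathcal{D}(\pi_1,\pi_2),\leq)$.
\item The covering relations of $\mathcal{D}(\pi_1,\pi_2)$ are the flips.
\item The socle and radical filtrations of $\pi_1\times\pi_2$ coincide. Their layers, starting from the socle, are the sums $\bigoplus_{\rk(D)=j}\sigma_D$ in increasing order of $j$.
\end{enumerate}
\end{theorem}

For the interlacing ladders of Lapid's conjecture \cite[Proposition 7.3]{Gur20}, the order is the lattice of non-crossing partitions (Corollary \ref{cor-nc}). The hypothesis on widths cannot be relaxed, since multiplicity one already fails for widths $1$ and $2$ (Remark \ref{rem-sharp}).

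The form of Theorem \ref{thm-lattice} was suggested by Khovanov's arc algebras. There flips are the basic surgeries, and the submodule lattices of cell modules were determined in \cite{BDHS,BDDHMS}. Our proof does not use these algebras. One step, Proposition \ref{prop-cover}, imitates translation through a wall in category $\mathcal{O}$.

\subsection*{Paper structure}
Section \ref{sect-nota} lists the known facts we need. Section \ref{sect-shape} proves the results on shapes. Section \ref{sect-diag} labels composition factors by diagrams, Section \ref{sect-order} studies the order on diagrams, and Section \ref{sect-sub} proves Theorem \ref{thm-lattice}.

\section{Notation and preliminaries}\label{sect-nota}

\subsection{Multisegments}
Fix a supercuspidal representation $\rho$ of $GL_d(F)$ and put $\rho_c=\rho\otimes|\det|^c$. All representations have finite length and supercuspidal support in $\{\rho_c\}_{c\in\mathbb{Z}}$. Their Grothendieck ring is denoted by $\mathcal{R}$. Classes of representations are called \emph{effective}.

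We use the Langlands classification, with the conventions of \cite[Section 2]{Gur20}. A segment $[a,b]$ has $a\leq b+1$. It is \emph{trivial} if $a=b+1$. Trivial segments do not affect $L(\m)$, and are discarded unless we say otherwise.

Write $[a,b]<[a',b']$ if $a<a'$ and $b<b'$. This makes a multisegment into a poset, in which repeated segments are distinct incomparable elements. Chains are ladders and antichains are nested families. We use the following facts.
\begin{enumerate}
\item[(F1)] If $\Delta_1,\ldots,\Delta_t$ is a linear extension of $\m$, then $L(\m)$ is the unique irreducible subrepresentation of $L(\Delta_1)\times\cdots\times L(\Delta_t)$. This product is irreducible when $\m$ is nested. Also, $L(\m+\n)$ is a composition factor of $L(\m)\times L(\n)$ \cite{Zel,LM16}.
\item[(F2)] There is an exact contravariant involution on representations which fixes every irreducible one up to isomorphism \cite{GK75}.
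\item[(F3)] A product of two ladder representations has irreducible socle and cosocle \cite{LM16}.
\end{enumerate}

Put $x_{a,b}=[L([a,b])]$ for $a\leq b+1$, so that $x_{b+1,b}=1$, and put $x_{a,b}=0$ for $a>b+1$. The ring $\mathcal{R}$ is the polynomial ring in the $x_{a,b}$ with $a\leq b$. For sets $A=\{a_1<\cdots<a_t\}$ and $B=\{b_1<\cdots<b_t\}$, the determinantal formula \cite{LM14} gives
\begin{equation}\label{eq-det}
\det(A,B):=\det(x_{a_i,b_j})=\begin{cases}\big[L\big(\sum_i[a_i,b_i]\big)\big]&\text{if }a_i\leq b_i+1\text{ for all }i,\\0&\text{otherwise.}\end{cases}
\end{equation}

\subsection{Jacquet modules}
A \emph{word} of $\pi$ is a sequence $(c_1,\ldots,c_l)$ such that $\rho_{c_1}\otimes\cdots\otimes\rho_{c_l}$ is a subquotient of a Jacquet module of $\pi$. The only word of $L([a,b])$ is $(b,b-1,\ldots,a)$. By the Geometric Lemma \cite{BZ}, the words of a product are the shuffles of words of its factors. Frobenius reciprocity gives:
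\begin{enumerate}
\item[(F4)] If $0\neq\pi\subseteq\tau_1\times\cdots\times\tau_t$ with $\tau_i$ irreducible, then every concatenation of words of $\tau_1,\ldots,\tau_t$ is a word of $\pi$.
\end{enumerate}

In the Jacquet module of $\pi$ for a maximal parabolic subgroup whose first block is $GL_d$, consider the summand supported on $\rho_c$ in that block. Write its class as $[\rho_c]\otimes\partial_c[\pi]$. Define $\partial'_c$ in the same way using the last block. By the Geometric Lemma these are derivations of $\mathcal{R}$. They preserve effective classes, and
\[
\partial_cx_{a,b}=\delta_{b,c}\,x_{a,b-1},\qquad\partial'_cx_{a,b}=\delta_{a,c}\,x_{a+1,b}.
\]
Hence $\partial_c$ acts on $\det(A,B)$ by replacing $c$ with $c-1$ in $B$ if $c\in B$ and $c-1\notin B$, and annihilates it otherwise. In particular $\partial_c^2\det(A,B)=0$, and no word of a ladder representation has two equal consecutive letters.

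If $\pi$ is irreducible and $\partial_c[\pi]\neq0$, then $\pi$ embeds in $\rho_c\times\pi'$ for some irreducible $\pi'$. Conversely, $\partial_c$ annihilates no non-zero subrepresentation of a product $\rho_c\times\tau$. We also need one direction of the criterion of Jantzen and M\'inguez \cite{Jan,Min}.
\begin{enumerate}
\item[(F5)] If $\partial_c[L(\m)]=0$, there is an injection $f$ from the segments of $\m$ ending at $c$ to those ending at $c-1$, with $f(\Delta)<\Delta$ for all $\Delta$.
\end{enumerate}

\subsection{Permutations and immanants}\label{sect-imm}
Let $\lambda,\mu$ be weakly increasing $n$-tuples of integers. Let $Q(\lambda,\mu)$ be the set of $w\in S_n$ with $\lambda_i\leq\mu_{w(i)}+1$ for all $i$. For such $w$ put $\m^w_{\lambda,\mu}=\sum_i[\lambda_i,\mu_{w(i)}]$. The set $Q(\lambda,\mu)$ is a lower Bruhat ideal and a union of double cosets for the stabilizers of $\mu$ and $\lambda$. Let $S(\lambda,\mu)$ be the set of longest elements of these double cosets. They label distinct irreducible representations, and
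\begin{equation}\label{eq-kl}
\prod_ix_{\lambda_i,\mu_{v(i)}}=\sum_{w\in S(\lambda,\mu)}P_{v,w}(1)\,[L(\m^w_{\lambda,\mu})],\qquad v\in S_n,
\end{equation}
where $P_{v,w}$ is the Kazhdan--Lusztig polynomial. For $v\in S(\lambda,\mu)$, see \cite{Hen} or \cite[Section 3.3]{Gur20}. The other cases follow, since both sides depend only on the double coset of $v$ and vanish for $v\notin Q(\lambda,\mu)$.

The \emph{Kazhdan--Lusztig immanants} of an $n\times n$ matrix $X$ are determined by the unitriangular system $\prod_iX_{i,v(i)}=\sum_wP_{v,w}(1)\Imm_w(X)$. Thus, for $X=(x_{\lambda_i,\mu_j})$,
\begin{equation}\label{eq-imm}
\Imm_w(X)=\begin{cases}[L(\m^w_{\lambda,\mu})]&w\in S(\lambda,\mu),\\0&\text{otherwise.}\end{cases}
\end{equation}

We call $(\lambda,\mu)$ \emph{long} if $\lambda_i\leq\mu_j$ for all $i,j$. Adding a large $N$ to the entries of $\mu$ makes $(\lambda,\mu+N)$ long. The substitution $x_{\lambda_i,\mu_j+N}\mapsto x_{\lambda_i,\mu_j}$ is then a ring homomorphism, which we call \emph{shortening}. By \eqref{eq-imm}, for $w\in S(\lambda,\mu+N)$ it takes $[L(\m^w_{\lambda,\mu+N})]$ to $[L(\m^w_{\lambda,\mu})]$ if $w\in S(\lambda,\mu)$, and to $0$ otherwise. Compare \cite[Corollary 3.6]{Gur20}.

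\subsection{Multiplicity-free representations}\label{sect-mf}
Let $\pi$ be multiplicity-free. For composition factors $\tau,\sigma$ write $\tau\preceq\sigma$ if every subrepresentation having the factor $\sigma$ has the factor $\tau$. It is standard that $\preceq$ is a partial order, and that the lattice of subrepresentations is the lattice of its lower sets. If $\sigma$ covers $\tau$, then $\pi$ has a non-split subquotient of length two with factors $\sigma,\tau$.

\section{Shape invariants}\label{sect-shape}

Greene and Kleitman \cite{GK76} proved, for any finite poset, that $\sh(\m)$ is a partition, and that
\begin{equation}\label{eq-gk}
\omega_k(\m)=\min\Big\{\sum_j\min(k,\#\lad_j)\;:\;\m=\sum_j\lad_j\text{ with }\lad_j\text{ chains}\Big\}.
\end{equation}

\subsection{Reading shapes from words}
Fix $c\neq r$. We write the arguments for $r<c$. The \emph{window} of a word is its longest suffix with all letters greater than $r$. Let $\m^\circ$ consist of the segments of $\m$ lying to the right of $r$. It is an upper set of $\m$, and $\m^{c,r}$ consists of its segments containing $c$.

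For $r>c$, use instead the longest prefix with letters less than $r$, and the lower set of segments lying to the left of $r$. The only change in the proofs is that these come first instead of last.

A \emph{block} in a word is a possibly empty string of consecutive letters equal to $c$. Let $\kappa_k(\pi)$ be the largest total length of $k$ disjoint blocks in the window of a word of $\pi$. A block in the window of a shuffle restricts to a block in the window of each shuffled word. Hence every composition factor $\sigma$ of $\pi_1\times\cdots\times\pi_t$ satisfies
\begin{equation}\label{eq-sub}
\kappa_k(\sigma)\leq\kappa_k(\pi_1)+\cdots+\kappa_k(\pi_t).
\end{equation}

\begin{proposition}\label{prop-kappa}
We have $\kappa_k(L(\m))=\omega_k(\m^{c,r})$ for all $k\geq1$.
\end{proposition}

\begin{proof}
Choose ladders $\lad_j$ attaining the minimum in \eqref{eq-gk} for $\m^{c,r}$. Then $L(\m)$ is a factor of the product of the $L(\lad_j)$ and of the $L(\Delta)$ with $\Delta$ in $\m-\m^{c,r}$. Such a $\Delta$ either avoids $c$, or contains $r$ and has an empty window. So $\kappa_k(L(\Delta))=0$. In a word of $L(\lad_j)$ the letter $c$ occurs $\#\lad_j$ times, never twice in a row. So $\kappa_k(L(\lad_j))\leq\min(k,\#\lad_j)$. Now \eqref{eq-sub} gives $\kappa_k(L(\m))\leq\omega_k(\m^{c,r})$.

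Conversely, let $\n\subseteq\m^{c,r}$ be a union of $k$ antichains of maximal size. For $\Delta$ in $\m^\circ$, let $\ell(\Delta)\in\{0,\ldots,k\}$ be the largest size of a chain in $\n$ all of whose elements are $\leq\Delta$. If $\Delta<\Delta'$ then $\ell(\Delta)\leq\ell(\Delta')$, with strict inequality when $\Delta'$ is in $\n$. In particular, the level sets $\n_1,\ldots,\n_k$ of $\ell$ in $\n$ are antichains.

We therefore obtain a linear extension of $\m$ as follows. List $\m-\m^\circ$ first. Then list $\m^\circ$ by increasing $\ell$, starting level $j\geq1$ with $\n_j$. By (F1), $L(\m)$ embeds in a product of irreducible representations among which are the $L(\n_j)$. Each $L(\n_j)$ is a product of segments containing $c$, so it has a word with a block of length $\#\n_j$. By (F4), $L(\m)$ has a word containing all these blocks. They lie in its window, since the letters of $\m^\circ$ exceed $r$.
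\end{proof}

A poset need not split into antichains whose sizes are the parts of its shape. Nevertheless, a single word realizes all the $\kappa_k$.

\begin{lemma}\label{lem-word}
Let $\pi=L(\m)$ and $\alpha=\sh^{c,r}(\pi)$. Some word of $\pi$ contains in its window disjoint blocks of lengths $\alpha_1,\alpha_2,\ldots$, in this order.
\end{lemma}

\begin{proof}
By (F1), $\pi$ embeds in $L(\m-\m^\circ)\times L(\m^\circ)$. By (F4) we may assume $\m=\m^\circ$, so that every word is its own window. We use induction on the length of the words, the case $\m=0$ being trivial.

Suppose that a word of $\pi$ starts with $j\neq c$. Then $\pi$ embeds in $\rho_j\times\pi'$ with $\pi'$ irreducible. Prefixing $j$ to any word of $\pi'$ gives a word of $\pi$. Together with \eqref{eq-sub}, this shows that $\kappa_k(\pi)=\kappa_k(\pi')$ for all $k$. So $\pi'$ has local shape $\alpha$ by Proposition \ref{prop-kappa}, and induction applies. The same argument works if a word ends with $j\neq c$.

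We are left with the case where all words start and end with $c$. Ordering $\m$ by end points, or by begin points, gives a linear extension. By (F1) and (F4), the smallest end point and the largest begin point both equal $c$. Thus every segment contains $c$.

Let $\beta_j$ be the number of segments ending at $c+j-1$. They form a nested family. Ordering by end points therefore yields a word with blocks of lengths $\beta_1,\beta_2,\ldots$, and also $\omega_k(\m)\geq\beta_1+\cdots+\beta_k$. Since $\partial_j[\pi]=0$ for $j>c$, the injections in (F5) split $\m$ into ladders, each having as end points an interval starting at $c$. By \eqref{eq-gk}, $\omega_k(\m)\leq\beta_1+\cdots+\beta_k$. Hence $\beta=\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-shape}]
The local inequality follows from \eqref{eq-sub} and Proposition \ref{prop-kappa}. Take a word of each $\pi_i$ as in Lemma \ref{lem-word}. Shuffle them so that the letters outside the windows come first and, for each $j$, the $j$-th blocks are adjacent. The result is a word of some composition factor $\sigma$. For this $\sigma$, equality holds in \eqref{eq-sub} for all $k$.

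For the last assertion, add a large $N$ to all end points. This does not change the posets. All segments of the $\pi_i$ and of the composition factors now contain a common $c$, so the claim is the local inequality with $|r|$ large. Shortening recovers the factors of the original product. Discarding the segments that become trivial cannot increase any $\omega_k$.
\end{proof}

\subsection{RSK-standard modules}
Here, as in \cite{GL}, we retain trivial segments. That paper uses the Zelevinsky classification. The difference is immaterial, since a ring involution of $\mathcal{R}$ interchanges the two classifications.

An \emph{inverted tableau} has strictly decreasing rows and weakly decreasing columns. The correspondence $\RSK$ is a bijection from finite multisets of pairs of integers to pairs of inverted tableaux of equal shape. If $\RSK(\m)=(P,Q)$, the entries of $P$ are the begin points of $\m$, and those of $Q$ are the end points. The $i$-th rows of $P$ and $Q$ define a ladder $\lad_i$. The RSK-standard module $\Lambda(\m)$ has class $\prod_i[L(\lad_i)]$.

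Let $P_{\geq s}$ be the subtableau of entries $\geq s$. Let $\m_{b\geq s}$ and $\m_{e\geq s}$ consist of the segments whose begin point, respectively end point, is at least $s$. By Greene's theorem \cite{Gre}, the partitions formed by the column lengths of $P_{\geq s}$ and $Q_{\geq s}$ are $\sh(\m_{b\geq s})$ and $\sh(\m_{e\geq s})$.

For pairs of tableaux with the same entries, the dominance order is defined as follows. We have $(P',Q')\leq(P,Q)$ if, for every $s$, the column lengths of $P'_{\geq s}$ are $\trianglelefteq$ those of $P_{\geq s}$, and likewise for $Q'_{\geq s}$ and $Q_{\geq s}$.

\begin{theorem}\label{thm-rsk}
For every multisegment $\m$ we have
\[
[\Lambda(\m)]=[L(\m)]+\sum_j[L(\n_j)],
\]
where each $\n_j$ has the same begin and end points as $\m$, and $\RSK(\n_j)<\RSK(\m)$.
\end{theorem}

\begin{proof}
Let $\lambda,\mu$ list the begin and end points of $\m$. Translating the end points commutes with $\RSK$. By shortening, we may thus assume that $\lambda_n\leq c_0\leq\mu_1$ for some $c_0$.

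For multisegments $\n$ with these begin and end points, $\n_{b\geq s}=\n^{c_0,s-1}$ when $s\leq c_0$. Similarly $\n_{e\geq s}=\n^{s,r}$ when $s\geq c_0$ and $|r|$ is large. Other values of $s$ give $0$ or $\n$. By Theorem \ref{thm-shape}, every factor $L(\n)$ of $\Lambda(\m)$ satisfies
\[
\sh(\n_{b\geq s})\trianglelefteq\sum_i\sh\big((\lad_i)_{b\geq s}\big).
\]
A ladder with $j$ segments has shape $(1^j)$, so the right side lists the column lengths of $P_{\geq s}$. The same holds for end points. Hence $\RSK(\n)\leq\RSK(\m)$.

Consider the subgroup of $\mathcal{R}$ spanned by the monomials in \eqref{eq-kl}. The classes $[L(\m^w_{\lambda,\mu})]$, $w\in S(\lambda,\mu)$, form a $\mathbb{Z}$-basis of it. By \eqref{eq-det}, the classes $[\Lambda(\m^w_{\lambda,\mu})]$ are the standard bideterminants of content $(\lambda,\mu)$ in a matrix of indeterminates. These form a second $\mathbb{Z}$-basis \cite{DRS}. The transition matrix is triangular with non-negative entries, so its diagonal entries are $1$.
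\end{proof}

\section{Diagrams and composition factors}\label{sect-diag}

It is useful to treat together all pairs of ladders with given begin and end points. A \emph{frame} is a pair $(\lambda,\mu)$ of weakly increasing $n$-tuples with $\lambda_i\leq\mu_i+1$, in each of which every value occurs at most twice. We call these values \emph{simple} or \emph{double} accordingly. The simple values give marked points as in the introduction. A diagram $D$ is admissible if
\[
\cro_c(D)\leq\#\{i:\lambda_i\leq c\}-\#\{j:\mu_j<c\}\qquad\text{for all }c.
\]

A \emph{signing} $\eps$ divides the marked points into equally many sources and sinks. It defines sets $A_1,A_2$ of begin points and $B_1,B_2$ of end points. Double values belong to both sets, sources go to $A_1$ or $B_2$, and sinks go to $A_2$ or $B_1$. Then $\#A_i=\#B_i$, and we put
\[
\Pi(\eps)=\det(A_1,B_1)\det(A_2,B_2)\in\mathcal{R}.
\]
A \emph{pair} is a frame together with a signing for which $\Pi(\eps)\neq0$. By \eqref{eq-det}, it defines ladder representations $\pi_1,\pi_2$. Any two ladders arise in this way.

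Recall the bijection between $321$-avoiding permutations $w\in S_n$ and Temperley--Lieb diagrams, that is, non-crossing matchings of $n$ lower and $n$ upper points \cite{FG}. One draws a reduced wiring diagram joining the lower point $i$ to the upper point $w(i)$, and replaces each crossing by a cup and a cap. The lower points $i,i+1$ are matched exactly when $w(i)>w(i+1)$. The same holds for upper points and $w^{-1}$.

Given a diagram $D$, insert at each double value two adjacent points joined by a tiny chord. This gives a Temperley--Lieb diagram. Let $w_D$ be its permutation.

\begin{proposition}\label{prop-factors}
A diagram $D$ is admissible if and only if $w_D\in S(\lambda,\mu)$. Put $\sigma_D=L(\m^{w_D}_{\lambda,\mu})$ and $y_D=[\sigma_D]$ in this case, and $y_D=0$ otherwise. Then, for every signing $\eps$,
\begin{equation}\label{eq-tl}
\Pi(\eps)=\sum_{D\text{ compatible with }\eps}y_D.
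\end{equation}
\end{proposition}

\begin{proof}
Let $I,J\subseteq\{1,\ldots,n\}$ have equal size. Rhoades and Skandera (\cite[Proposition 4.3]{RS05}, \cite[Proposition 5]{RS06}) proved that
\[
\det X_{I,J}\cdot\det X_{I^c,J^c}=\sum_w\Imm_w(X).
\]
The sum is over the $321$-avoiding $w$ for which every strand of the Temperley--Lieb diagram has exactly one endpoint among the lower points in $I$ and the upper points in $J^c$. Such a $w$ is longest in its double coset exactly when the two copies of each double value are matched, that is, when $w=w_D$ for some $D$. In view of \eqref{eq-imm}, it remains to show that $w=w_D$ lies in $Q(\lambda,\mu)$ exactly when $D$ is admissible.

Given $c$, put $i_0=\#\{i:\lambda_i\leq c\}$ and $j_0=\#\{j:\mu_j<c\}$, so that $j_0\leq i_0$. We have $w\in Q(\lambda,\mu)$ if and only if, for every $c$, $w(i)>j_0$ for all $i>i_0$. The latter condition says that $w\in W''W'$, where $W'$ and $W''$ are the symmetric groups of $\{1,\ldots,i_0\}$ and $\{j_0+1,\ldots,n\}$.

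If $w\in W''W'$, then $w$ has a reduced wiring diagram made of a lower part on the first $i_0$ wires and an upper part on the last $n-j_0$ wires. Run a curve between the two parts, from the gap after the lower point $i_0$ to the gap after the upper point $j_0$. It meets the strands $i_0-j_0$ times. Hence $\cro_c(D)\leq i_0-j_0$.

Conversely, suppose $\cro_c(D)\leq i_0-j_0$. The two sides have the same parity, so we may deform the strands to meet such a curve exactly $i_0-j_0$ times. Cutting along it writes the Temperley--Lieb diagram as a monomial in the generators of index $>j_0$, stacked on a monomial in those of index $<i_0$. The Temperley--Lieb relations reduce this monomial to a reduced word of $w$, using only commutations and deletions of letters. Hence $w\in W''W'$.
\end{proof}

\begin{lemma}\label{lem-unique}
The equations \eqref{eq-tl}, taken over all signings, have a unique solution $(y_D)$ in $\mathcal{R}$.
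\end{lemma}

\begin{proof}
List the marked points counterclockwise, and order signings lexicographically with sources larger than sinks. The largest signing compatible with $D$ has a source at the first endpoint of each chord, and it determines $D$. So the columns of the coefficient matrix are linearly independent.
\end{proof}

\section{The order on diagrams}\label{sect-order}

We fix a signing. All diagrams in this section are compatible with it.

Suppose that $D$ and $D'$ differ in exactly two chords. The four chords involved are the sides of a convex quadrilateral $\Theta$, which no other chord meets. The two chords of one diagram, say $D$, run clockwise around $\Theta$, and those of $D'$ run counterclockwise. Then $h_{D'}-h_D$ is the indicator function of $\Theta$, so $D'$ is a flip of $D$. Thus being a flip depends only on the cyclic order of the marked points.

A flip raises $\rk$ by one. Indeed, number the four vertices as they are listed. The flip replaces either $1\to4,\ 3\to2$ by $1\to2,\ 3\to4$, or $2\to1,\ 4\to3$ by $2\to3,\ 4\to1$.

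A diagram lying between two admissible diagrams need not be admissible. The next lemma provides a path which stays admissible.

\begin{lemma}\label{lem-flip}
If $D<D'$, then $D$ has a flip $D''\leq D'$ such that
\[
\cro_c(D'')\leq\max(\cro_c(D),\cro_c(D'))\qquad\text{for all }c.
\]
\end{lemma}

\begin{proof}
Let $U_t(D)$ be the closure of $\{h_D\geq t\}$. The chords separating the heights $t-1$ and $t$ cut the disc into convex cells, and the components of $U_t(D)$ are among these cells. Each component is the convex hull of its intersection with the circle. We have $U_t(D)\subseteq U_t(D')$, and the two sets meet the circle in the same arcs.

Call two distinct chords $e,e'$ of $D$ a \emph{good couple} if they have the same region $R$ of $D$ on their right and lie in the same component of $U_t(D')$, where $t-1$ is the height of $R$. By convexity, their convex hull $\Theta$ lies both in $\overline{R}$ and in $U_t(D')$. Replacing $e,e'$ by the other two sides of $\Theta$ therefore gives a flip $D''\leq D'$.

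\emph{Good couples exist.} Take the least $t$ with $U_t(D)\neq U_t(D')$. Some component $C$ of $U_t(D')$ contains two components of $U_t(D)$, since components are determined by their arcs. Join interior points of these two components by a generic straight path, which lies in $C$. It leaves $U_t(D)$ through a chord $e$ and next returns through a chord $e'$. In between, $h_D=t-1$, because $C\subseteq U_{t-1}(D')=U_{t-1}(D)$. So the path stays in one region, and $e,e'$ is a good couple.

\emph{Choice of a couple.} By a \emph{line} we mean a vertical line with integer abscissa. It \emph{separates} two chords if they lie strictly on opposite sides of it. Choose a good couple $e,e'$ separated by as few lines as possible, and let $D''$ be the resulting flip. The flip increases the number of crossings only on the lines which separate $e,e'$. Let $\gamma$ be such a line, of abscissa $c$, with $e$ on its left. We must show that $\cro_c(D'')\leq\cro_c(D')$.

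Our choice has two consequences.
\begin{enumerate}
\item[(a)] Two chords which meet $\gamma$ never form a good couple, since no line separates them.
\item[(b)] A chord $g$ which meets $\gamma$ never forms a good couple with $e$. Indeed, a line separating $e$ from $g$ lies strictly between $e$ and $\gamma$, so it also separates $e$ from $e'$. The line $\gamma$ separates only the latter couple.
\end{enumerate}

\emph{Counting crossings.} On $\gamma$, the heights $h''=h_{D''}$ and $h'=h_{D'}$ are step functions with $h''\leq h'$, and they agree at both ends. Their total variations are $\cro_c(D'')$ and $\cro_c(D')$. Call a maximal interval on which $h''$ is constant a \emph{valley} if $h''$ steps up on both of its sides.

Every valley contains a point where $h''=h'$. Otherwise a valley of height $s-1$ would lie in $U_s(D')$, and the two chords bounding it would lie in one component of that set. If both are chords of $D$, this contradicts (a). If not, one is a side of $\Theta$, and the other is a chord $g$ of $D$ with $R$ on its right. Then $e,g$ is a good couple, contradicting (b).

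Cut $\gamma$ at one such point in each valley. On each piece, $h''$ first weakly increases and then weakly decreases. The function $h'$ has the same values at the ends of the piece and at least as large a maximum. So its variation is at least that of $h''$. Summing over the pieces finishes the proof.
\end{proof}

Iterating the lemma gives the following.

\begin{corollary}\label{cor-flip}
The order $\leq$ is generated by flips, so it depends only on the cyclic arrangement of sources and sinks. If $D<D'$ are both admissible, they are joined by a sequence of flips through admissible diagrams.
\end{corollary}

\section{Subrepresentations}\label{sect-sub}

For any pair, Proposition \ref{prop-factors} and Section \ref{sect-mf} give an order $\preceq$ on $\mathcal{D}(\pi_1,\pi_2)$. We will show that it equals $\leq$.

\subsection{Reductions}

\begin{lemma}\label{lem-red}
Let $\pi_1,\pi_2$ be ladder representations, exactly $k\geq1$ of which are not annihilated by $\partial_c$. Let $\pi_i'$ be the ladder representation of class $\partial_c[\pi_i]$ if this class is non-zero, and let $\pi_i'=\pi_i$ otherwise. There is a surjection $N\mapsto N'$ from the subrepresentations of $\pi_1\times\pi_2$ onto those of $\pi'_1\times\pi'_2$, such that $[N']=\frac1{k!}\partial_c^k[N]$. The same holds for $\partial'_c$.
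\end{lemma}

\begin{proof}
Put $V=\pi_1\times\pi_2$ and $V'=\pi_1'\times\pi_2'$. Let $K$ be the product of $k$ copies of $\rho_c$. It is the only irreducible representation with its supercuspidal support, and its minimal Jacquet module has length $k!$. Let $J$ be the exact functor which takes the Jacquet module with first block $GL_{kd}$, and then the summand having the support of $K$ in that block.

Since $\partial_c^2[\pi_i]=0$, a single term of the Geometric Lemma contributes to $J(V)$, and $J(V)\cong K\otimes V'$. For $N\subseteq V$ we thus have $J(N)=K\otimes N'$ for a subrepresentation $N'\subseteq V'$ of the stated class.

Now let $M\subseteq V'$. By Frobenius reciprocity, the projection $J(V)\to K\otimes V'/M$ is the composite of $J(f)$, for a map $f:V\to K\times(V'/M)$, with the natural surjection $J(K\times(V'/M))\to K\otimes V'/M$. Since $\partial_c[V']=0$, the Geometric Lemma shows that this surjection is an isomorphism. Hence $J(\ker f)=K\otimes M$. The proof for $\partial'_c$ is symmetric.
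\end{proof}

We call the passage from $(\pi_1,\pi_2)$ to $(\pi'_1,\pi_2')$ a \emph{reduction}. Suppose that a sequence of reductions leads from one pair to another, and let $T$ be the composite of the operators in Lemma \ref{lem-red}. Suppose also that the marked points of the two frames are identified, preserving the cyclic order and the given signings, and that
\begin{equation}\label{eq-transfer}
T\,\Pi(\eps)=\Pi'(\eps)\qquad\text{for all signings }\eps.
\end{equation}
Here primes refer to the second pair. By Lemma \ref{lem-unique}, $Ty_D=y'_D$ for all $D$. By Lemma \ref{lem-red}, the lower sets of $\preceq'$ are the intersections of the lower sets of $\preceq$ with the diagrams of the second pair. Hence \emph{$\preceq'$ is the restriction of $\preceq$}.

Here is the basic case. Assume that $c$ occurs in $\mu$ exactly $k\geq1$ more times than $c-1$ does. Interchange the multiplicities of $c-1$ and $c$, and identify the marked points in their natural order. The formula for $\partial_c\det(A,B)$ gives \eqref{eq-transfer} with $T=\partial_c^k/k!$, for each of the possible multiplicities $(0,1)$, $(0,2)$ and $(1,2)$. If the result is again a pair, this is a reduction, and we call it a \emph{slide}. Slides of begin points from $c$ to $c+1$ are defined in the same way using $\partial'_c$.

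\begin{lemma}\label{lem-moves}
\begin{enumerate}
\item The order $\preceq$ of any pair is the restriction of that of the long pair obtained by adding a large constant to $\mu$.
\item Let $p,q$ be marked points of a long pair, with $q$ the clockwise neighbor of $p$. There is a long pair with the same cyclic arrangement of sources and sinks and the same order $\preceq$, in which $p,q$ are end points $c-1,c$, the value $c-2$ is not an end point, and $\lambda_n\leq c-2$.
\end{enumerate}
\end{lemma}

In the situation of (2) we say that $p,q$ are in \emph{standard position}. Note that all diagrams of a long frame are admissible, since $Q(\lambda,\mu)=S_n$.

\begin{proof}
For (1), subtracting $1$ from $\mu$ is a sequence of slides, performed from the smallest value upwards. The intermediate classes are non-zero by \eqref{eq-det}.

For (2), slides and their inverses through long frames preserve $\preceq$. So we may reposition the begin points and the end points freely, as long as the frame stays long and the simple values keep their relative order.

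Next, the leftmost lower marked point can be moved to the upper half circle. After repositioning, assume that $a=\lambda_1$ is simple and $\lambda_n<\mu_1$. Form a larger long frame by adding a second begin point $a$ and an end point $b=\mu_1-1$. Identify its marked point $b$ with the marked point $a$ of the original frame. This preserves the cyclic order.

Slide $b$ down to $a-1$. For any signing, the minor containing this end point now has first column $(1,0,\ldots,0)$. It therefore equals the minor with that column and the row $a$ deleted. The begin point $a$ remains only in the other ladder, which gives it the sign that $b$ had. Thus \eqref{eq-transfer} holds, and the two long pairs have the same order.

Symmetrically, the rightmost upper marked point can be moved to the lower half circle. One doubles a simple largest end point $b$, adds a new largest begin point, and slides it up to $b+1$.

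These two operations carry marked points clockwise past the two ends of the horizontal diameter. Repeating them makes $p,q$ consecutive upper points, with $p$ on the left. A last repositioning completes the proof.
\end{proof}

Let $p,q$ be in standard position. Replacing the end point $c$ by $c-1$ gives a long frame in which $p,q$ are no longer marked. We indicate it by a superscript $0$. If $p,q$ have opposite signs in $\eps$, then $\partial_c\Pi(\eps)$ is the value of $\Pi^0$ on the restricted signing. Otherwise $\partial_c\Pi(\eps)=0$. By Lemma \ref{lem-unique},
\begin{equation}\label{eq-merge}
\partial_cy_D=\begin{cases}y^0_{D-pq}&\text{if $pq$ is a chord of $D$},\\0&\text{otherwise.}\end{cases}
\end{equation}
Lemmas \ref{lem-red} and \ref{lem-moves} now give our induction step.

\begin{lemma}\label{lem-delete}
Let $p,q$ be neighboring marked points of opposite signs in a long pair. On the diagrams containing the chord $pq$, deleting that chord identifies $\preceq$ with the order of a long pair on the remaining sources and sinks.
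\end{lemma}

\subsection{Long pairs}

\begin{proposition}\label{prop-flip}
In a long pair, if $D'$ is a flip of $D$, then $D\prec D'$.
\end{proposition}

\begin{proof}
Suppose that there are more than four marked points. Then $D,D'$ have a common chord. On its side away from the quadrilateral all chords are common, so some common chord joins two neighbors. We delete it using Lemma \ref{lem-delete}, and conclude by induction.

With four marked points, $D$ and $D'$ are the only diagrams. A chord of $D$ runs from a source $p$ to its clockwise neighbor $q$. Put $p,q$ in standard position. Since $q$ is a sink and $p$ is a source, $c$ is an end point of $\pi_1$ and $c-1$ is not. Hence $\pi_1\times\pi_2$ embeds in $\rho_c\times\pi_1'\times\pi_2$. By \eqref{eq-merge} we have $\partial_cy_{D'}=0$, so $\sigma_{D'}$ is not a subrepresentation. As the length is two, $D\prec D'$.
\end{proof}

\begin{proposition}\label{prop-cover}
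In a long pair, if one of $D,D'$ covers the other for $\preceq$, then they differ in exactly two chords.
\end{proposition}

\begin{proof}
Choose a chord $pq$ of $D$ which joins two neighbors. If it belongs to $D'$, we conclude by Lemma \ref{lem-delete} and induction. Suppose that it does not, and put $p,q$ in standard position.

There is a non-split representation $E$ of length two with factors $\sigma_D,\sigma_{D'}$. By (F2), we may take its socle to be $\sigma_D$. Put $C=D-pq$. By \eqref{eq-merge} and Frobenius reciprocity, there is a non-zero map $E\to\rho_c\times\sigma^0_C$. It does not factor through $\sigma_{D'}$, since $\partial_cy_{D'}=0$. So it is injective, and
\begin{equation}\label{eq-eff}
x_{c,c}\,y^0_C-y_{D'}\quad\text{is effective.}
\end{equation}

Let a superscript $1$ indicate the long frame in which $p,q$ have been slid to $c-2,c-1$. Then $\partial_c\partial_{c-1}y_{D'}=y^1_{D'}$. Neither $y^0_C$ nor $\partial_{c-1}y^0_C$ involves a variable with end point $c$. Hence
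\[
\partial_c\partial_{c-1}(x_{c,c}\,y^0_C)=\partial_{c-1}y^0_C.
\]
Applying $\partial_c\partial_{c-1}$ to \eqref{eq-eff}, we see that the irreducible class $y^1_{D'}$ occurs in $\partial_{c-1}y^0_C$.

We now compute the latter. For a diagram $H$ without the chord $pq$, let $\overline H$ be obtained by deleting $p,q$ and joining their two partners. We claim that for all diagrams $C$ on the remaining points,
\begin{equation}\label{eq-split}
\partial_{c-1}y^0_C=2y^1_{C+pq}+\sum_{H:\ \overline H=C}y^1_H.
\end{equation}
Let $\eta$ be a signing of the remaining points, and let $\eta',\eta''$ be its two extensions which give $p,q$ opposite signs. By the Leibniz rule,
\[
\partial_{c-1}\Pi^0(\eta)=\Pi^1(\eta')+\Pi^1(\eta'').
\]
The diagram $C+pq$ is compatible with both extensions if $C$ is compatible with $\eta$, and with neither otherwise. A diagram $H$ without $pq$ is compatible with exactly one extension if $\overline H$ is compatible with $\eta$, and with neither otherwise. So the two sides of \eqref{eq-split} have the same sum over the $C$ compatible with $\eta$. The claim follows from the linear independence in Lemma \ref{lem-unique}.

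We conclude that $\overline{D'}=D-pq$. This says that $D$ and $D'$ differ in exactly two chords.
\end{proof}

\subsection{The general case}

\begin{proof}[Proof of Theorem \ref{thm-lattice}]
Consider first a long pair. By Proposition \ref{prop-flip}, every flip is a relation of $\preceq$. By Proposition \ref{prop-cover}, every covering relation of $\preceq$ is a flip in one direction or the other, and antisymmetry forces the directions to agree. Thus $\preceq$ is generated by flips, and it equals $\leq$ by Corollary \ref{cor-flip}.

For an arbitrary pair, $\preceq$ is the restriction of the order of a long pair with the same cyclic arrangement, by Lemma \ref{lem-moves}(1). Since $\leq$ depends only on that arrangement, the two orders again agree. This proves (1).

Part (2) follows from Corollary \ref{cor-flip} and the fact that flips raise $\rk$ by one.

By (F3), $\mathcal{D}(\pi_1,\pi_2)$ has a least element $D_{\min}$ and a greatest element $D_{\max}$. By (2), every saturated chain from $D_{\min}$ to $D$ has length $\rk(D)-\rk(D_{\min})$. Likewise, every saturated chain from $D$ to $D_{\max}$ has length $\rk(D_{\max})-\rk(D)$. These two numbers are the positions of $\sigma_D$ in the socle and radical filtrations, which proves (3).
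\end{proof}

\begin{corollary}\label{cor-nc}
Let $\lambda_1<\cdots<\lambda_n$ and $\mu_1<\cdots<\mu_n$, with $\lambda_n\leq\mu_1+1$. Put
\[
\pi_1=L\Big(\sum_{i\text{ odd}}[\lambda_i,\mu_i]\Big),\qquad\pi_2=L\Big(\sum_{i\text{ even}}[\lambda_i,\mu_i]\Big).
\]
The subrepresentations of $\pi_1\times\pi_2$ correspond to the lower sets in the lattice of non-crossing partitions of $\{1,\ldots,n\}$. There are $n$ socle layers, and the $j$-th has length $\frac1n\binom nj\binom n{j-1}$.
\end{corollary}

\begin{proof}
All diagrams are admissible, since $S(\lambda,\mu)=S_n$. Sources and sinks alternate, so all diagrams are compatible and the heights take only two values. The high regions of a diagram define a non-crossing partition of the $n$ high arcs of the circle. This is a bijection which takes $\leq$ to refinement. The $j$-th layer consists of the partitions with $n+1-j$ blocks, which are counted by the stated Narayana number.
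\end{proof}

\begin{remark}\label{rem-sharp}
Let $(\lambda,\mu)$ be long, with $n=4$ and both tuples strictly increasing. Take the ladder $\pi_1=L([\lambda_1,\mu_1]+[\lambda_4,\mu_4])$ and the representation $\pi_2=L([\lambda_2,\mu_3]+[\lambda_3,\mu_2])$ of width $2$. By \eqref{eq-det} and \eqref{eq-kl}, the multiplicity of $L(\m^{3412}_{\lambda,\mu})$ in $\pi_1\times\pi_2$ is
\[
P_{1324,3412}(1)-P_{4321,3412}(1)=2.
\]
\end{remark}

\end{document}
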